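\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\vev}[1]{\left\langle#1\right\rangle}

\begin{document}

\title{One-point functions under the gradient flow determine the Wilsonian renormalization group flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
One-point functions of flowed operators have been used as coordinates for the Wilsonian renormalization group (RG) flow, on the assumption that they are in one-to-one correspondence with the couplings. We prove this correspondence non-perturbatively. For any compact gauge group, matter content and dimension, and under a growth condition at spatial infinity, the gauge-invariant local one-point functions at a single flow time determine all correlation functions at all flow times. On a family with $r$ couplings, $r$ operators give local coordinates and $2r+1$ give coordinates on any compact set. For the $O(N)$ model at any~$N$ we give an explicit inversion formula, and we show that the scaling limit exists if and only if the normalized one-point functions converge at large flow time. Without a restriction on the family, no finite set of operators can certify a fixed point, even among unitary theories.
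\end{abstract}

\section{Introduction and the basic statement}
\label{sec:1}

The gradient flow~\cite{NN,L09,L10,LW,L13} smooths fields over a distance of order~$\sqrt t$. Its relation to the Wilsonian RG~\cite{WK} has been approached from two sides. Multi-point functions of flowed fields can be matched to those of block spins or of a Wilson action~\cite{CHN,SS19,Carosso,SS21}, and individual flowed observables can serve as running couplings~\cite{L10,ABOW}. Makino, Morikawa and Suzuki~\cite{MMS} proposed to read the whole RG flow from one-point functions, through a correspondence
\begin{equation}
 \{\vev{\cO_i(t)}\}\ \Leftrightarrow\ \{g_i(\xi)\},\qquad t\propto e^{2\xi},
\label{eq:corr}
\end{equation}
with the Wilsonian couplings $g_i(\xi)$. They assumed that Eq.~\eqref{eq:corr} is one to one, and illustrated it with two operators in perturbative gauge theory and in the large-$N$ sigma model. The later lattice study of the Wilson--Fisher fixed point at finite~$N$~\cite{MTKS} rests on the same assumption. We know of no proof of it. In this paper we give one, and we determine when finitely many operators suffice.

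The flow equations on $\mathbb{R}^d$ are\footnote{The gauge group $\mathsf G$ is any compact matrix group, possibly trivial. We write $G_{\mu\nu}=\partial_\mu B_\nu-\partial_\nu B_\mu+[B_\mu,B_\nu]$, and $D_\mu=\partial_\mu+B_\mu$ in the appropriate representation. The field $\chi$ collects the Dirac fields, their conjugates and the scalars in a finite-dimensional unitary representation. All norms are $\mathsf G$-invariant. Gauge transformations are independent of $t$ unless stated otherwise.}
\begin{equation}
 \partial_tB_\mu=D_\nu G_{\nu\mu},\qquad \partial_t\chi=D_\mu D_\mu\chi .
\label{eq:flow}
\end{equation}
As in Refs.~\cite{CG,CC}, we describe a theory by its flowed fields. A \emph{theory} $T$ consists of a probability measure $\mu$ on smooth solutions $B$ for $t>0$, together with kernels
\begin{equation}
 S_n[B](t_1,x_1;\dots;t_n,x_n),\qquad S_0=1,
\end{equation}
which represent the expectation value of $\chi(t_1,x_1)\otimes\dots\otimes\chi(t_n,x_n)$ given the gauge orbit of~$B$. The kernels are measurable and gauge covariant in $B$. They are smooth and solve the second of Eqs.~\eqref{eq:flow} in each argument. For Dirac fields they are Wick sums of flowed propagators, and the determinant, taken to be non-negative, is included in~$\mu$. Correlation functions are $\mu$-averages of gauge-invariant combinations of $B$ and~$S_n$. Two theories are \emph{equal} if their measures agree modulo gauge transformations and their kernels agree almost everywhere.

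We call $T$ \emph{tempered} if, almost surely and for each compact interval $I\subset(0,\infty)$,
\begin{equation}
 \sup_{t\in I,\,|x|\le R}\left(|G|+|DG|+|D^2G|\right)=o(R^{1/2}),\qquad R\to\infty,
\label{eq:temp}
\end{equation}
and each $S_n$ and its first covariant derivatives grow at most polynomially in the $x_i$, uniformly for $t_i\in I$. In a periodic box the fields are bounded in $x$, so there is no growth to control.\footnote{We extend the fields periodically and count the box size among the couplings. Then $S_n[B]$ includes an average over the box configurations whose extensions are gauge equivalent on $\mathbb{R}^d$. For semisimple $\mathsf G$ and generic $B$ these are finitely many center transforms. Loops that wind around the box are not among our correlation functions.} In infinite volume, Eq.~\eqref{eq:temp} follows from translation invariance and the finiteness of one polynomial one-point function (Lemma~\ref{lem:growth}).

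Let $J_k=(G,DG,\dots,D^kG)$ at the point $(t,x)$. Let $X_{n,k}$ collect the covariant derivatives of $S_n$ of total order at most $k$, with all arguments set to~$(t,x)$. The local one-point functions are
\begin{equation}
 \vev{\cO(t,x)}=\int d\mu\; f(J_k)\cdot X_{n,k},\qquad n,k\ge0,
\label{eq:ops}
\end{equation}
where $f$ is such that the integrand is gauge invariant. Unless stated otherwise, $f$ is continuous with compact support.\footnote{We assume that $|X_{n,k}|$ is integrable on $\{|J_k|\le L\}$ for every $L$, so that these averages exist. Compact support removes any need for moments of the gauge field. This may matter in $d=4$, where one can expect small instantons, which do not flow, to spoil high moments. For trivial $\mathsf G$, the operators~\eqref{eq:ops} are the polynomials in the field and its derivatives.}

\begin{theorem}
\label{thm:main}
Two tempered theories whose one-point functions~\eqref{eq:ops} agree at a single point $(t_0,x_0)$ are equal. In particular, all their correlation functions, including Wilson loops, agree at all positions and all positive flow times.

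Suppose that in both theories each $|J_k|$ has a finite exponential moment and each $X_{n,k}$ is square integrable. Then it is enough that the one-point functions with polynomial $f$ agree.
\end{theorem}

To connect this with Eq.~\eqref{eq:corr}, let $T_\xi$ be the theory of the rescaled fields
\begin{equation}
 e^{\xi}B(e^{2\xi}t,e^\xi x),\qquad z(\xi)\chi(e^{2\xi}t,e^\xi x),
\label{eq:rescale}
\end{equation}
with $z(\xi)$ fixed by a normalization condition such as that of Ref.~\cite{MS}. The couplings $g_i(\xi)$ are characterized in Ref.~\cite{MMS} by the property that they produce the correlation functions of~$T_\xi$. The one-point functions of $T_\xi$ at $t=1$ are the dimensionless one-point functions of $T$ at $t=e^{2\xi}$. Theorem~\ref{thm:main} therefore says that Eq.~\eqref{eq:corr} is one to one, up to changes of the couplings that no correlation function can detect.

The idea of the proof is that a flowed field is analytic in $x$, so its derivatives at one point fix it at that flow time. Backward and forward uniqueness then fix it at all flow times. On a finite lattice the invertibility of the flow is a statement about ordinary differential equations~\cite{L09}. Here the backward problem is ill posed, the equation is only weakly parabolic, and in infinite volume the field strength is unbounded.

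In what follows, we prove Theorem~\ref{thm:main} and draw its consequences for fixed points, first in gauge theory and then, more explicitly, in the $O(N)$ model. We take the theory as given. We do not construct 4D gauge theory, and we do not prove that the Banks--Zaks~\cite{BZ} or Wilson--Fisher~\cite{WF} fixed points exist. Our results say what the one-point functions must do if and only if such a fixed point is approached.

\section{Gauge theory with matter fields and its infrared fixed points}
\label{sec:2}

\subsection{Analyticity at a fixed flow time}

Put $x_0=0$. Parallel transport along rays brings any solution to the radial gauge at $t_0$, $x_\mu B_\mu(t_0,x)=0$. The transformation is unique up to a constant element of~$\mathsf G$. In this gauge,
\begin{equation}
 B_\mu(t_0,x)=\int_0^1ds\,s\,x_\nu G_{\nu\mu}(t_0,sx),
\label{eq:radial}
\end{equation}
and $x\cdot D=x\cdot\partial$. The Taylor coefficients of $B$ at $x=0$ are therefore linear in the $J_k$, and those of $S_n$ are linear in the~$X_{n,k}$. This is the formal expansion in local condensates of Ref.~\cite{Shifman}. At positive flow time the coefficients actually determine the fields.

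\begin{lemma}
\label{lem:analytic}
In the radial gauge at $t_0$, $B(t_0,x)$ is real analytic on $\mathbb{R}^d$ and $S_n(t_0,x_1;\dots;t_0,x_n)$ is real analytic on $\mathbb{R}^{nd}$. No growth condition is needed.
\end{lemma}

\begin{proof}
We use Friedman's theorem~\cite{Friedman}: a smooth solution of a system
\begin{equation}
 \partial_tu=\partial^2u+P(u,\partial u),\qquad P\text{ polynomial},
\label{eq:semilinear}
\end{equation}
on an open set is real analytic in the space variables at each fixed~$t$.

Fix a ball $\Omega$ centered at $0$. Multiply $B$ by a spatial cutoff equal to $1$ on $\Omega$, and regard the result as a field on a large torus. For $g(t,x)\in\mathsf G$ put $a_\mu=g^{-1}B_\mu g+g^{-1}\partial_\mu g$, and impose the DeTurck condition $g^{-1}\partial_tg=\partial_\mu a_\mu$. This is the harmonic map heat equation for $g$ with smooth lower-order terms. It has a smooth solution with initial value $1$, for a duration that is uniform in the initial time near~$t_0$. We can thus solve it on an interval with $t_0$ in its interior. On $\Omega$, the fields $a$ and $\chi'=g^{-1}\chi$ obey
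\begin{equation}
 \partial_ta_\mu=D_\nu G_{\nu\mu}+D_\mu\partial_\nu a_\nu,\qquad
 \partial_t\chi'=D_\mu D_\mu\chi'-(\partial_\nu a_\nu)\chi',
\end{equation}
where $D$ and $G$ are built from~$a$. Both equations have the Laplacian as their principal part. Hence $a(t,x_1),\dots,a(t,x_n)$ and the transformed $S_n(t,x_1;\dots;t,x_n)$ together solve a system of the form~\eqref{eq:semilinear} on $\Omega^n$, and they are analytic at $t=t_0$.

The radial gauge condition gives $x\cdot\partial g=g\,x\cdot a$ at $t=t_0$. This is a linear equation along each ray, with coefficients analytic in the endpoint, so $g(t_0,\cdot)$ is analytic on~$\Omega$. Undoing $g$ proves the claim on $\Omega$, which was arbitrary.
\end{proof}

\subsection{Uniqueness with an unbounded field strength}

We use the energy quotient of Agmon and Nirenberg~\cite{AN}. Kotschwar~\cite{Kotschwar} adapted it to geometric flows by adjoining variables that obey ordinary differential inequalities. His theorem assumes bounded coefficients. We need coefficients that grow, and for this we add a small constant to the denominator of the quotient.

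\begin{lemma}
\label{lem:unique}
On $[t_1,t_2]\times\mathbb{R}^d$ let $D=\partial+A$ be a smooth time-dependent unitary connection, $w$ a smooth section and $y$ a smooth vector-valued function. Assume that $|w|+|Dw|+|y|$ is polynomially bounded. Suppose that for each large $R$ there is $K=K(R)\ge1$, with $K^2=o(R)$, such that for $|x|\le R$
\begin{equation}
\begin{gathered}
 |\partial_tA|\le K,\qquad |(\partial_t-D_\mu D_\mu)w|\le K|w|+|y|,\\
 |\partial_ty|\le K|Dw|+K^2|w|+K|y|.
\end{gathered}
\label{eq:ineq}
\end{equation}
Then $(w,y)$ vanishes identically at $t_1$ if and only if it does at~$t_2$.
\end{lemma}

\begin{proof}
The constants $c,C>0$ below are independent of~$R$. Let $\rho=e^{-\sqrt{1+x^2}}\zeta(x/R)$, where $\zeta$ is a smooth cutoff equal to $1$ for $|x|\le1/2$ and supported in $|x|<1$. With real $L^2$ inner products, define
\begin{gather*}
 U=(u,Y)=(\rho w,\rho y/K),\qquad LU=(-D_\mu D_\mu u,0),\qquad F=\partial_tU+LU,\\
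 H=\|U\|^2,\qquad E=(LU,U)=\|Du\|^2,\qquad \delta=e^{-R/2}.
\end{gather*}
For $|x|\le R/2$ we have $|\partial\rho|+|\partial^2\rho|\le C\rho$, so Eq.~\eqref{eq:ineq} gives $|F|\le C(|Du|+K|U|)$. For $R/2\le|x|\le R$, $|F|$ is at most $e^{-R/2}$ times a power of~$R$. Thus, for large $R$,
\begin{equation}
 \|F\|^2\le C(E+K^2H)+\delta .
\label{eq:F}
\end{equation}
Put $h=H+\delta$ and $\Lambda=E/h$. Differentiation gives
\begin{equation}
 \dot h=-2E+2(U,F),\qquad
 \dot E=-2\|LU\|^2+2(LU,F)+2(Du,\dot Au).
\label{eq:hE}
\end{equation}

Suppose that $(w,y)$ vanishes at $t_1$. Equations~\eqref{eq:F} and~\eqref{eq:hE} give $\dot h\le CK^2h$. Hence $K^2H(t_2)\le K^2e^{CK^2}\delta\to0$ as $R\to\infty$, and $(w,y)$ vanishes at~$t_2$.

For the converse, let $W=LU-\Lambda U$. Since $\Lambda H\le E$, we have $\|W\|^2\le\|LU\|^2-\Lambda E$. Therefore
\begin{equation}
 h\dot\Lambda=\dot E-\Lambda\dot h
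 \le-2\|W\|^2+2(W,F)+E+K^2H
 \le\tfrac12\|F\|^2+E+K^2H,
\end{equation}
and so $\dot\Lambda\le C(\Lambda+K^2)$. If $(w,y)$ does not vanish at $t_1$, then $H(t_1)\ge c/K^2$ and $E(t_1)\le C$ for large~$R$. Gronwall's inequality gives $\Lambda\le CK^2$ on the whole interval. Equations~\eqref{eq:F} and~\eqref{eq:hE} now give $\dot h\ge-CK^2h$, whence
\begin{equation}
 h(t_2)\ge cK^{-2}e^{-CK^2}=e^{-o(R)} .
\end{equation}
If $(w,y)$ vanished at $t_2$, the left-hand side would be $e^{-R/2}$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:YM}
Two solutions $B$, $B'$ that satisfy Eq.~\eqref{eq:temp} and agree at $t_0$ agree for all $t>0$.
\end{lemma}

\begin{proof}
Let $w=B'-B$, $A=(B+B')/2$, $D=\partial+[A,\cdot]$ and $q=D_\nu w_\nu$. Using the midpoint $A$ avoids first derivatives of $w$ with large coefficients, which Lemma~\ref{lem:unique} does not allow in the equation for~$w$. We have
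\begin{equation}
 G'_{\nu\mu}-G_{\nu\mu}=D_\nu w_\mu-D_\mu w_\nu,\qquad
 G^A_{\nu\mu}=\tfrac12(G_{\nu\mu}+G'_{\nu\mu})-\tfrac14[w_\nu,w_\mu].
\end{equation}
Subtracting the two flow equations gives
\[
 \partial_tw_\mu=D_\nu(D_\nu w_\mu-D_\mu w_\nu)+\tfrac12[w_\nu,G_{\nu\mu}+G'_{\nu\mu}].
\]
After commuting derivatives this becomes
\begin{equation}
\begin{gathered}
 (\partial_t-D_\nu D_\nu)w_\mu=[w_\nu,G_{\nu\mu}+G'_{\nu\mu}]-v_\mu,\\
 v_\mu\equiv D_\mu q+\tfrac14[w_\nu,[w_\nu,w_\mu]].
\end{gathered}
\label{eq:w}
\end{equation}
The identity $D^B_\nu D^B_\mu G_{\mu\nu}=0$ reads $D_\nu\dot B_\nu=\frac12[w_\nu,\dot B_\nu]$. Likewise $D_\nu\dot B'_\nu=-\frac12[w_\nu,\dot B'_\nu]$. It follows that
\begin{align}
 \partial_tq&=2[\dot A_\nu,w_\nu],
\label{eq:q}\\
 \partial_tv_\mu&=2[D_\mu\dot A_\nu,w_\nu]+2[\dot A_\nu,D_\mu w_\nu]+[\dot A_\mu,q]
 +\tfrac14\partial_t[w_\nu,[w_\nu,w_\mu]].
\label{eq:v}
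\end{align}

Fix a compact interval with $t_0$ as an endpoint. Let $K_0$ be $1$ plus the sum of the suprema~\eqref{eq:temp} for $B$ and~$B'$, so that $K_0^2=o(R)$. For $|x|\le R$, the flow equation and $w(t_0)=0$ give
\begin{equation}
 |\dot A|+|\dot w|+|w|\le CK_0,\qquad |D\dot A|+|D\dot w|\le CK_0^2 .
\end{equation}
The last term of Eq.~\eqref{eq:v} is at most $C|\dot w||w|^2\le CK_0^2|w|$. Equations~\eqref{eq:w}--\eqref{eq:v} thus imply Eq.~\eqref{eq:ineq}, with $y=(v,q)$ and $K$ a constant multiple of~$K_0$. Integrating $\partial_t(Dw)=D\dot w+[\dot A,w]$ and Eqs.~\eqref{eq:q} and~\eqref{eq:v} from $t_0$ shows that $Dw$ and $y$ are polynomially bounded. Both $w$ and $y$ vanish at $t_0$, so Lemma~\ref{lem:unique} applies.
\end{proof}

Some growth condition is necessary. Take the only nonzero component to be $B_2(t,x_1)$, in a fixed direction of the Lie algebra. The flow is then the heat equation. Tychonoff's solution $\sum_k\theta^{(k)}(t)x_1^{2k}/(2k)!$, with $\theta\ne0$ of Gevrey order less than $2$ and supported in $[1,2]$, has a nonzero field strength but vanishes at $t=3$. The condition we use is implied by finite moments.

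\begin{lemma}
\label{lem:growth}
Let $Q=|G|^2+|DG|^2+|D^2G|^2$ and let $p>d+1$ be even. By the flow equation,
$P=Q^p+(\partial_tQ)^p+\sum_\mu(\partial_\mu Q)^p$ is a gauge-invariant polynomial in~$J_4$. If $\int_Idt\vev{P(t,x)}$ is bounded in $x$ for every compact $I$, then Eq.~\eqref{eq:temp} holds almost surely.
\end{lemma}

\begin{proof}
For $\ell\in\mathbb{Z}^d$ let $M_\ell$ be the supremum of $Q$ on $I\times(\ell+[0,1]^d)$. Morrey's inequality in $d+1$ dimensions gives $\vev{M_\ell^p}\le C$. Hence
$\sum_{\ell\ne0}\mu(M_\ell>\epsilon|\ell|)\le C\epsilon^{-p}\sum_{\ell\ne0}|\ell|^{-p}<\infty$ for each $\epsilon>0$. The Borel--Cantelli lemma gives $M_\ell=o(|\ell|)$.
\end{proof}

\subsection{The correspondence}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Bring $B$ to the radial gauge at $t_0$ and apply an independent, Haar-distributed constant gauge transformation. The resulting measure $\hat\mu$ encodes $\mu$ modulo gauge transformations. It lives on the set $\mathcal X$ of radial-gauge solutions obeying Eq.~\eqref{eq:temp}, a Borel subset of the Polish space $C^\infty((0,\infty)\times\mathbb{R}^d)$.

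Since $\hat\mu$ is $\mathsf G$-invariant, the $\hat\mu$-average of $f(J_k)\cdot X_{n,k}$ is unchanged when $f$ is averaged over~$\mathsf G$. After this averaging the integrand is gauge invariant. So the $\hat\mu$-averages agree in the two theories for \emph{every} continuous $f$ of compact support.

Taking $n=0$ shows that the sequence $J=(J_0,J_1,\dots)$ at $(t_0,0)$ has the same law in both theories. By Lemmas~\ref{lem:analytic} and~\ref{lem:YM}, the continuous map $B\mapsto J$ is injective on~$\mathcal X$. An injective Borel map between standard Borel spaces takes Borel sets to Borel sets~\cite[Theorem~15.1]{Kechris}. Thus $J$ generates the Borel $\sigma$-algebra of $\mathcal X$, and $\hat\mu=\hat\mu'$.

Next let $\theta$ be continuous with compact support, and put $\Xi=\theta(J_k)(X_{n,k}-X'_{n,k})$. This is integrable, and its average against any compactly supported continuous function of $J_l$, $l\ge k$, vanishes. Its conditional expectation given $J_l$ is therefore zero. Letting $l\to\infty$ gives $\Xi=0$ almost everywhere. Since $\theta$ and $k$ are arbitrary, Lemma~\ref{lem:analytic} shows that $S_n=S'_n$ when all flow times equal~$t_0$. Now apply Lemma~\ref{lem:unique} to $w=S_n-S_n'$, with $A=B$ and $y=0$, in one argument $(t_i,x_i)$ after another. This gives $S_n=S'_n$ at all flow times.

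Finally, a law on a finite-dimensional space with an exponential moment is determined by its moments, and polynomials are dense in its $L^2$ space. Averaging over $\mathsf G$ preserves polynomials. Under the additional hypotheses, the same argument therefore works with polynomial $f$ and $\theta=1$.
\end{proof}

If Eq.~\eqref{eq:temp} is dropped altogether, the argument with Lemma~\ref{lem:analytic} alone still determines the law of $B(t_0,\cdot)$ modulo gauge transformations.

\subsection{Fixed points and the number of operators}

Theorem~\ref{thm:main} shows that the dimensionless one-point functions are independent of $t$ exactly when $T_\xi=T$ for all~$\xi$. An infrared fixed point is normally reached only as $t\to\infty$, and we now treat this limit for the gauge field. The measure $\mu$ may include dynamical matter. Let $\mu_\xi$ be the law of the rescaled gauge field~\eqref{eq:rescale}, and let $\hat\mu_\xi$ be its gauge-fixed form at $t_0=1$.

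\begin{theorem}
\label{thm:IR}
Let $\mu$ be translation invariant modulo gauge transformations. Suppose that $\vev{\cO(1)}_{\mu_\xi}$ stays bounded as $\xi\to\infty$ for every gauge-invariant polynomial $\cO$ in the~$J_k$. Then the following are equivalent.
\begin{itemize}
\item[(a)] The one-point functions~\eqref{eq:ops} of $\mu_\xi$ with $n=0$ converge at $t=1$.
\item[(b)] $\hat\mu_\xi$ converges weakly on $C^\infty$ to a fixed point of the rescaling~\eqref{eq:rescale}.
\end{itemize}
In that case all Wilson loops and all correlation functions of polynomial operators converge. Both statements hold if the polynomial one-point functions converge and $\lim_{\xi\to\infty}\vev{|J_k|^{2p}}_{\mu_\xi}\le(C_kp)^{2p}$ for all $k$ and $p\ge1$.
\end{theorem}

\begin{proof}
Clearly (b) implies (a). For a polynomial of mass dimension $\kappa$,
\[
 \vev{\cO(t)}_{\mu_\xi}=t^{-\kappa/2}\vev{\cO(1)}_{\mu_{\xi+\frac12\ln t}},
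\]
so the assumed bounds are locally uniform in~$t$. As in Lemma~\ref{lem:growth}, the supremum of each $|D^jG|$ over $I$ times a unit cube has moments that are bounded for large $\xi$, uniformly in the cube.

These suprema control all derivatives of $B$ on compact sets. Indeed, $B$ is given by Eq.~\eqref{eq:radial} and $B_\mu(t)=B_\mu(1)+\int_1^tD_\nu G_{\nu\mu}$. If $k$ spatial derivatives of $B$ and of every $D^jG$ are bounded, then $\partial(D^jG)=D^{j+1}G-[B,D^jG]$ bounds $k+1$ derivatives of every $D^jG$, and hence of~$B$. The flow equation bounds the $t$ derivatives. By the Arzel\`a--Ascoli theorem, $\hat\mu_\xi$ is tight along every sequence $\xi\to\infty$.

Every limit point is a $\mathsf G$-invariant measure on radial-gauge solutions. It satisfies Eq.~\eqref{eq:temp} by Fatou's lemma and Lemma~\ref{lem:growth}. Under (a), all limit points have the same one-point functions, so they coincide by Theorem~\ref{thm:main}. Rescaling by $\xi'$ followed by gauge fixing is continuous and sends $\hat\mu_\xi$ to $\hat\mu_{\xi+\xi'}$. The limit is therefore a fixed point.

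Wilson loops are bounded continuous functions of $B$, and polynomial correlation functions converge by uniform integrability. Under the last hypothesis, every limit point has exponential moments, and the polynomial version of Theorem~\ref{thm:main} gives uniqueness.
\end{proof}

In practice one studies finitely many couplings. Let $\mathcal M$ be a smooth $r$-dimensional family of tempered theories whose one-point functions at $(t_0,x_0)$ depend smoothly on the couplings. We call $\mathcal M$ \emph{non-redundant} if two conditions hold. First, distinct points are distinct theories. Second, the derivative of Eq.~\eqref{eq:ops} along each nonzero tangent vector is obtained by replacing $S_n$ with kernels $\dot S_n$, $n\ge0$, that are not all zero and have the covariance, flow, growth and integrability properties of the~$S_n$. For a variation $\delta S$ of the action, $\dot S_n$ is the kernel with $-(\delta S-\vev{\delta S})$ inserted.

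\begin{corollary}
\label{cor:finite}
On a non-redundant family $\mathcal M$, suitable $r$ one-point functions are coordinates near any given point. For each compact subset there are $2r+1$ local operators whose one-point functions give a one-to-one immersion of a neighborhood of it. If the RG acts on $\mathcal M$ by a smooth flow, it is smoothly conjugate to the flow of these one-point functions in $\ln\sqrt t$. The two flows have the same fixed points and the same critical exponents.
\end{corollary}

\begin{proof}
Suppose that all one-point functions have zero derivative along a tangent vector. The argument used above for $S_n-S_n'$ then shows that all $\dot S_n$ vanish, so the vector is zero. The differentials of the one-point functions thus span each cotangent space, which gives local coordinates.

Cover a compact neighborhood of the given set by finitely many such charts. The pairs of its points that share no chart form a compact set disjoint from the diagonal. By Theorem~\ref{thm:main}, finitely many further one-point functions separate all these pairs. We obtain an injective immersion into some~$\mathbb{R}^m$. By Whitney's projection argument~\cite[Chap.~1, \S8]{GP}, a suitable linear map to $\mathbb{R}^{2r+1}$ preserves this property. The conjugacy follows from Eq.~\eqref{eq:rescale}.
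\end{proof}

\section{The $O(N)$ linear sigma model at finite $N$ and its scaling limit}
\label{sec:3}

For scalar fields the flow is linear, and the results become explicit. Let $\phi_i$, $i=1,\dots,N$, be a nonzero translation-invariant random tempered distribution on~$\mathbb{R}^d$. We assume that, for each $p$, the moment norm $\|\phi(f)\|_p$ is bounded by a Schwartz seminorm of~$f$. This covers the $O(N)$ model with a cutoff, at any coupling and in any phase.\footnote{A translation-invariant lattice field with finite moments is represented as $\sum_\ell\phi_\ell\,\delta(x-\ell-b)$, with $b$ uniformly distributed in the unit cell.} The flowed field is $\varphi(t,\cdot)=K_t*\phi$, where $K_t(x)=(4\pi t)^{-d/2}e^{-x^2/4t}$.

\subsection{The inversion formula}

The derivatives $\partial^\alpha K_t$ span the polynomials times a Gaussian, and this span is dense in Schwartz space. The one-point functions of degree $n$ are thus the Hermite coefficients of the $n$-point function. The inverse map is given by the heat polynomials of Rosenbloom and Widder~\cite{RW}, defined by $e^{x\cdot z+\tau z\cdot z}=\sum_\alpha v_\alpha(x,\tau)z^\alpha/\alpha!$. For $0<s_a<2t$,
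\begin{equation}
 \vev{\prod_{a=1}^n\varphi_{i_a}(s_a,x_a)}
 =\sum_{\alpha_1,\dots,\alpha_n}\,\prod_{a=1}^n\frac{v_{\alpha_a}(x_a,s_a-t)}{\alpha_a!}
 \vev{\prod_{a=1}^n\partial^{\alpha_a}\varphi_{i_a}(t,0)},
\label{eq:inv}
\end{equation}
and the series converges geometrically.

To prove this, choose $\sigma$ and $\epsilon>0$ with $|s-t|<\sigma<t-\epsilon$. Orthogonality of the monomials in $z$ gives
\begin{equation}
 \sum_\alpha\frac{v_\alpha(x,s-t)^2}{\alpha!\,(2\sigma)^{|\alpha|}}
 =\left(\frac{2\sigma}{\pi}\right)^d\int_{\mathbb{C}^d}
 \left|e^{x\cdot z+(s-t)z\cdot z}\right|^2e^{-2\sigma|z|^2}<\infty .
\end{equation}
The Cauchy--Schwarz inequality for Hermite polynomials gives $\|\partial^\alpha K_\tau\|_{L^1}\le\sqrt{\alpha!}\,(2\tau)^{-|\alpha|/2}$. The terms of
\begin{equation}
 \sum_\alpha\frac{v_\alpha(x,s-t)}{\alpha!}(\partial^\alpha K_{t-\epsilon})(-y)
\end{equation}
therefore have $L^1(dy)$ norm at most $C[\sigma/(t-\epsilon)]^{|\alpha|/2}$. Fourier transformation identifies the sum as $K_{s-\epsilon}(x-y)$. We integrate it against $\varphi(\epsilon,y)$, whose moments are finite and independent of~$y$. This gives an expansion of $\varphi(s,x)$ that converges geometrically in every moment norm, and H\"older's inequality gives Eq.~\eqref{eq:inv}.

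The limit $s_a\to0$ recovers the unflowed correlation functions. With a momentum cutoff in a finite box and a stable polynomial action, there are finitely many modes and they have exponential moments. The correlation functions then determine the measure. Hence they determine the action up to a constant, and with it every Wilson action obtained by integrating out modes.

\subsection{The RG flow and its infrared limit}

For a monomial $\cO$ with $n$ fields and $k$ derivatives, define
\begin{equation}
 m_\cO(t)=\frac{t^{k/2}\vev{\cO(t)}}{Z(t)^{n/2}},\qquad
 Z(t)=\vev{\varphi_i\varphi_i(t)},\qquad
 \Delta(t)=-t\frac{d}{dt}\ln Z(t),
\end{equation}
and extend $m$ linearly to sums of monomials. No wave function renormalization enters~$m_\cO$. Integration by parts gives $\Delta=2m_{\partial_\mu\varphi_i\partial_\mu\varphi_i}$. The RG equations are then closed, quadratic and independent of the action:
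\begin{equation}
 t\frac{d}{dt}m_\cO=\frac{k+n\Delta}{2}\,m_\cO+m_{\mathcal L\cO},
\label{eq:RG}
\end{equation}
where $\mathcal L$ replaces each factor $\varphi$ in turn by $\partial^2\varphi$. In $d=3$, the two operators of Ref.~\cite{MMS} are
\begin{equation}
 \vev{\cO_1}=N+2-Nm_{(\varphi_i\varphi_i)^2},\qquad
 \vev{\cO_2}=\frac{2\Delta(t)-1}{\sqrt{2\pi}} .
\label{eq:O12}
\end{equation}

We say that $\phi$ has a \emph{scaling limit} if, for some $c(L)>0$, all correlation functions of $c(L)\phi(Lx)$ converge as tempered distributions when $L\to\infty$, with a nonzero two-point limit.

\begin{theorem}
\label{thm:scalar}
(i) The right-hand sides of Eq.~\eqref{eq:RG} all vanish at one flow time if and only if the correlation functions of $\phi$ are scale invariant.

(ii) The field $\phi$ has a scaling limit if and only if every $m_\cO(t)$ converges as $t\to\infty$. The limit is then scale invariant, with field dimension $\Delta_*=\lim_{t\to\infty}\Delta(t)$.
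\end{theorem}

Unlike Theorem~\ref{thm:IR}, this needs no separate bound on moments, and it concerns the unflowed field.

\begin{proof}
Let $W_n$ be the $n$-point function of~$\phi$. Then $t^{k/2}\vev{\cO(t)}$ is $W_n(\sqrt t\,\cdot)$ tested against a product of functions $(\partial^\alpha K_1)(-x)$. Hence $t\,dm_\cO/dt$ is $\frac12Z^{-n/2}$ times the distribution
\begin{equation}
 \Bigl[\Bigl(\sum_ax_a\cdot\partial_a+n\Delta(t)\Bigr)W_n\Bigr](\sqrt t\,\cdot)
\end{equation}
tested against the same product. These products span a dense set. The right-hand sides therefore vanish at $t$ exactly when each $W_n$ is homogeneous of degree $-n\Delta(t)$. This proves~(i).

If a scaling limit exists, testing against the same products shows that $c(L)^nL^k\vev{\cO(L^2)}$ converges. The limit of $c(L)^2Z(L^2)$ is the integral of $e^{-2p^2}$ against a nonzero positive measure, by the Bochner--Schwartz theorem. It is positive, so $m_\cO$ converges.

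Conversely, suppose that every $m_\cO$ converges. Put $\phi^L(x)=Z(L^2)^{-1/2}\phi(Lx)$, and let $\varphi^L$ be its flow. The one-point functions of $\varphi^L$ at flow time $1$ are the $m_\cO(L^2)$. So the correlation functions of $\phi^L$ converge on a dense set of test functions, and it remains to prove equicontinuity.

Fix an even~$p$. Choose $b$ such that $0\le\Delta(t)\le2b$ for $t\ge1$, and $\|\varphi(t,x)\|_p\le Ct^{-b}$ for $t\le1$. The second bound is possible because Schwartz seminorms of $K_t$ grow at most as a power of~$1/t$. We claim that
\begin{equation}
 \|\varphi^L(s,x)\|_p=\frac{\|\varphi(sL^2,Lx)\|_p}{Z(L^2)^{1/2}}\le Cs^{-b},
 \qquad 0<s\le1\le L.
\label{eq:sb}
\end{equation}
If $sL^2\ge1$, the boundedness of the $m_\cO$ bounds the numerator by $CZ(sL^2)^{1/2}$, and $Z(sL^2)\le s^{-2b}Z(L^2)$. If $sL^2\le1$, the numerator is at most $C(sL^2)^{-b}$, and $Z(L^2)\ge Z(1)L^{-4b}$. This proves Eq.~\eqref{eq:sb}.

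Now take an integer $M>b$, and write $\varphi^L_s(f)=\int\varphi^L(s,x)f(x)\,d^dx$. Taylor's formula in the flow time, expanded about $s=1$, gives
\begin{equation}
 \phi^L(f)=\sum_{j<M}\frac{(-1)^j}{j!}\varphi^L_1\bigl((\partial^2)^jf\bigr)
 +\frac{(-1)^M}{(M-1)!}\int_0^1ds\,s^{M-1}\varphi^L_s\bigl((\partial^2)^Mf\bigr).
\end{equation}
Thus $\|\phi^L(f)\|_p\le C\sum_{j\le M}\|(\partial^2)^jf\|_{L^1}$, uniformly in $L\ge1$. H\"older's inequality and the kernel theorem give equicontinuity of each $n$-point function, and hence convergence. The two-point limit is nonzero because $\vev{\varphi^L_i\varphi^L_i(1)}=1$.

Finally, $\phi^{\lambda L}(x)=[Z(L^2)/Z(\lambda^2L^2)]^{1/2}\phi^L(\lambda x)$. The prefactor tends to $\lambda^{\Delta_*}$, which gives the scale invariance.
\end{proof}

In $d=3$, write $\Delta_*=(1+\eta)/2$. Then $\vev{\cO_2}$ tends to $\eta/\sqrt{2\pi}$ at any~$N$. This agrees with the value $0$ found at large $N$ in Ref.~\cite{MMS}, and with the $1/N$ correction for the free flow in the second paper of Ref.~\cite{ABOW}.

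\subsection{Finite sets of operators}

Corollary~\ref{cor:finite} does not say which operators to use. At $N=\infty$ the two in Eq.~\eqref{eq:O12} suffice throughout the symmetric phase and on its critical boundary. Put $u=\lambda_0t^{1/2}\in[0,\infty]$ and $m=Mt^{1/2}\in[0,\infty)$, where $\lambda_0$ is the quartic coupling and $M$ the physical mass. With $\int_p=\int d^3p/(2\pi)^3$ and $\omega(p)=e^{-2p^2}/(p^2+m^2)$, Eqs.~(3.26) and~(3.31) of Ref.~\cite{MMS} can be written as
\begin{equation}
 \vev{\cO_1}=\Bigl(\int_p\omega\Bigr)^{-2}\int_q
 \frac{\Bigl[\int_p\frac{e^{-p^2-(p+q)^2}}{(p^2+m^2)((p+q)^2+m^2)}\Bigr]^2}
 {u^{-1}+\frac{1}{8\pi|q|}\arctan\frac{|q|}{2m}},\qquad
 \vev{\cO_2}=\frac{4\,\overline{p^2}-1}{\sqrt{2\pi}},
\end{equation}
where the bar denotes the average with weight~$\omega$. The derivative of $\overline{p^2}$ with respect to $m^2$ is minus the covariance of $p^2$ and $1/(p^2+m^2)$. It is strictly positive, so $\vev{\cO_2}$ determines~$m$. At fixed $m$, $\vev{\cO_1}$ is strictly increasing in $u$, so it determines~$u$. We do not prove that this particular pair is one to one at finite~$N$.

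The restriction to a finite-dimensional family in Corollary~\ref{cor:finite} cannot be removed, even for unitary theories.

\begin{theorem}
\label{thm:cycle}
For each $N$ and each integer $\ell\ge2$ there is a Euclidean invariant, $O(N)$ invariant, reflection-positive field in $d=3$ with the following properties. Every $m_\cO$ with fewer than $2\ell$ fields is independent of~$t$, yet the field has no scaling limit and its RG trajectory is a nontrivial cycle.
\end{theorem}

\begin{proof}
For $j=1,\dots,\ell$ take independent centered Gaussian fields with
\begin{equation}
\begin{gathered}
 \vev{\sigma^{(j)}(x)\sigma^{(j)}(0)}=\frac1{|x|},\\
 \vev{\psi^{(j)}_i(x)\psi^{(j)}_{i'}(0)}
 =\frac{\delta_{ii'}}{|x|^{3/2}}\left[1+\epsilon\cos\left(\ln|x|+\frac{2\pi j}{\ell}\right)\right].
\end{gathered}
\end{equation}
Apply the identity $|x|^{-1-s}=\Gamma(s)^{-1}\int_0^\infty d\nu\,\nu^{s-1}e^{-\nu|x|}/|x|$ with $s=\frac12$ and $s=\frac12\pm i$. It shows that $\psi^{(j)}$ has a positive K\"all\'en--Lehmann density for small $\epsilon>0$. These fields are therefore reflection positive.

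Set $\phi_i=\sum_j\psi^{(j)}_i\sigma^{(j)}$. Its covariance is $O(|x|^{-5/2})$, which is locally integrable. So $\phi(f)$ exists in the second Wiener chaos, where all moments are controlled by the second. If $f$ is supported in a half-space, $\phi(f)$ is a limit of functions of the Gaussian fields in that half-space. Hence $\phi$ is reflection positive. A dilatation by $e^{2\pi/\ell}$ permutes the labels $j$, so the RG trajectory is periodic.

The odd connected functions of $\phi$ vanish. The connected $2n$-point function is a sum over $j$ and over closed loops through the points, with $\psi^{(j)}$ and $\sigma^{(j)}$ lines alternating. These expressions are absolutely integrable against test functions, by comparison with the positive case $\epsilon=0$. Expand the cosines in exponentials. A term with $n_+$ positive and $n_-$ negative frequency factors is homogeneous of degree $-5n/2+i(n_+-n_-)$. The sum over $j$ removes it unless $\ell$ divides $n_+-n_-$.

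For $n<\ell$, only $n_+=n_-$ survives. All correlation functions of order less than $2\ell$ are thus scale invariant with dimension~$5/4$. In particular $Z\propto t^{-5/4}$, and the corresponding $m_\cO$ are constant.

For $n=\ell$ and equal $O(N)$ indices, there is in addition a positive multiple of $\operatorname{Re}\beta$, where
\begin{equation}
 \beta=\sum_{\text{loops}}\ \prod_{\psi\text{ lines}}|x_a-x_b|^{-3/2+i}
 \prod_{\sigma\text{ lines}}|x_a-x_b|^{-1}.
\end{equation}
To see that $\beta\ne0$, arrange the points in $\ell$ pairs of separation $\rho\to0$ about distinct centers. The loops whose $\psi$ lines are exactly these pairs give $\rho^{\ell(-3/2+i)}$ times a factor with a positive limit. All other loops are smaller by at least~$\rho^{1/2}$.

The $2\ell$-point function of $L^{5/4}\phi(Lx)$ therefore contains the oscillating term $\operatorname{Re}(L^{i\ell}\beta)$. By the density of the Hermite functions, some $m_\cO$ with $2\ell$ fields oscillates. Theorem~\ref{thm:scalar} then shows that there is no scaling limit.
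\end{proof}

A plateau in finitely many flowed observables, such as the one seen in Ref.~\cite{MTKS}, thus does not by itself imply a fixed point. It does once those observables are known to be coordinates on an RG-invariant family that contains the theory, as in Corollary~\ref{cor:finite}. Convergence of the full set $\{m_\cO\}$ is necessary and sufficient.

\begin{thebibliography}{99}

\bibitem{NN} R.~Narayanan and H.~Neuberger, JHEP {\bf 0603}, 064 (2006) [hep-th/0601210].

\bibitem{L09} M.~L\"uscher, Commun.\ Math.\ Phys.\ {\bf 293}, 899 (2010) [arXiv:0907.5491].

\bibitem{L10} M.~L\"uscher, JHEP {\bf 1008}, 071 (2010) [arXiv:1006.4518].

\bibitem{LW} M.~L\"uscher and P.~Weisz, JHEP {\bf 1102}, 051 (2011) [arXiv:1101.0963].

\bibitem{L13} M.~L\"uscher, JHEP {\bf 1304}, 123 (2013) [arXiv:1302.5246].

\bibitem{WK} K.~G.~Wilson and J.~B.~Kogut, Phys.\ Rept.\ {\bf 12}, 75 (1974).

\bibitem{CHN} A.~Carosso, A.~Hasenfratz and E.~T.~Neil, Phys.\ Rev.\ Lett.\ {\bf 121}, 201601 (2018) [arXiv:1806.01385].

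\bibitem{SS19} H.~Sonoda and H.~Suzuki, PTEP {\bf 2019}, 033B05 (2019) [arXiv:1901.05169].

\bibitem{Carosso} A.~Carosso, JHEP {\bf 2001}, 172 (2020) [arXiv:1904.13057].

\bibitem{SS21} H.~Sonoda and H.~Suzuki, PTEP {\bf 2021}, 023B05 (2021) [arXiv:2012.03568].

\bibitem{ABOW} S.~Aoki, J.~Balog, T.~Onogi and P.~Weisz, PTEP {\bf 2016}, 083B04 (2016) [arXiv:1605.02413]; PTEP {\bf 2017}, 043B01 (2017) [arXiv:1701.00046].

\bibitem{MMS} H.~Makino, O.~Morikawa and H.~Suzuki, PTEP {\bf 2018}, 053B02 (2018) [arXiv:1802.07897].

\bibitem{MTKS} O.~Morikawa, M.~Tanaka, M.~Kitazawa and H.~Suzuki, arXiv:2410.19425.

\bibitem{CG} N.~Charalambous and L.~Gross, Commun.\ Math.\ Phys.\ {\bf 317}, 727 (2013) [arXiv:1004.1639].

\bibitem{CC} S.~Cao and S.~Chatterjee, arXiv:2111.12813.

\bibitem{MS} H.~Makino and H.~Suzuki, PTEP {\bf 2014}, 063B02 (2014) [arXiv:1403.4772].

\bibitem{BZ} T.~Banks and A.~Zaks, Nucl.\ Phys.\ B {\bf 196}, 189 (1982).

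\bibitem{WF} K.~G.~Wilson and M.~E.~Fisher, Phys.\ Rev.\ Lett.\ {\bf 28}, 240 (1972).

\bibitem{Shifman} M.~A.~Shifman, Nucl.\ Phys.\ B {\bf 173}, 13 (1980).

\bibitem{Friedman} A.~Friedman, J.\ Math.\ Mech.\ {\bf 7}, 43 (1958).

\bibitem{AN} S.~Agmon and L.~Nirenberg, Commun.\ Pure Appl.\ Math.\ {\bf 20}, 207 (1967).

\bibitem{Kotschwar} B.~Kotschwar, arXiv:1501.00946.

\bibitem{Kechris} A.~S.~Kechris, \emph{Classical Descriptive Set Theory} (Springer, 1995).

\bibitem{GP} V.~Guillemin and A.~Pollack, \emph{Differential Topology} (Prentice-Hall, 1974).

\bibitem{RW} P.~C.~Rosenbloom and D.~V.~Widder, Trans.\ Amer.\ Math.\ Soc.\ {\bf 92}, 220 (1959).

\end{thebibliography}
\end{document}
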